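\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\cal R}}
\newcommand{\F}{{\cal F}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\bigskip}
\newcommand{\st}[1]{\bigskip{\bf #1}}
\newcommand{\pf}{\medskip{\bf Proof:} }

\begin{document}

\title{The Topological Nullstellensatz on Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We prove that the ring of polynomials in any number of
variables satisfies the topological Nullstellensatz in the topology of
$L^2(w)$, for every H\"older continuous $w\geq 0$ with compact support. Nothing
is assumed about the set where $w$ is positive. In particular the theorem holds
for the weighted Bergman norms $\int_\Omega |f|^2\dist(z,\partial\Omega)^\alpha$,
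$\alpha>0$, of every bounded open set $\Omega\subset\C^n$. The bounded point
evaluations form a Runge open set, described by Jensen measures. For the same
measures we obtain Thomson's structure theorem in several variables, and we
decide when the polynomials are dense in the weighted Bergman spaces of a
pseudoconvex open set. Without a weight, we prove the Nullstellensatz for all
bounded balanced domains and, in module form, for all bounded pseudoconvex
domains with Lipschitz boundary.

\vspace{10mm}

The rigidity theory of Douglas, Paulsen, Sah and Yan [6] classifies Hilbert
modules generated by ideals, and in order to use it one has to know which ideals
are closed in the topology induced by a space of functions. Gelca [9] reduced
this to one question: must an ideal that is not dense have a zero at a point
where evaluation is continuous? He proved such a topological Nullstellensatz for
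the Hardy space of the bidisk and, in [10], for the Bergman spaces of the domains
$|z_1|^p+|z_2|^q<1$. Putinar and Salinas [16] had treated a class of strongly
pseudoconvex domains, and Mironov and Sampat [15] settle the case of finite zero
sets in very general spaces. These results depend either on the shape of the
domain or on the zero set being small.

For a general measure one must first understand the points of continuous
evaluation themselves. In the plane this is done by Thomson's theorem [20], which
followed the work of Brennan [4] on polynomial approximation. In several
variables Thomson's theorem is false as it stands, and the extensions known to us
concern measures on curves [2], [21]. Here we solve both problems, in all
dimensions, for measures with a H\"older continuous density (Theorems 2.1 and
3.1). Section 4 deals with unweighted Bergman spaces, where we do need
hypotheses on the domain.

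\head{1. The hull of a weight}

We write $\R=\C[z_1,\dots,z_n]$, $V(I)$ for the zero set of an ideal $I$, and
${\cal M}_a$ for the maximal ideal of a point $a$. Plurisubharmonic is shortened
to psh. If $U$ is open, $\delta_U$ is the distance to the complement of $U$, and
$L^2_a(U,m)$ is the space of holomorphic functions on $U$ with
$\int_U|f|^2m<\infty$. Integrals over open sets are taken with respect to
Lebesgue measure.

\st{Definition.} ([9], [10]) Given a topology on $\R$, let ${\cal C}$ be the set
of points $a$ for which all powers of ${\cal M}_a$ are closed. The topological
Nullstellensatz holds if every ideal $I$ with $V(I)\cap{\cal C}=\emptyset$ is
dense.

\medskip

By a {\em weight} we mean a function $w:\C^n\to[0,1]$ with compact support, not
identically zero, such that
\[
|w(z)-w(\zeta)|\leq L|z-\zeta|^\beta
\]
for some $L\geq 1$ and $0<\beta\leq 1$. If $\Omega$ is any nonempty bounded open
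set and $\alpha>0$, a constant multiple of $\delta_\Omega^\alpha$ is a weight.

Fix a weight $w$, and put $\Omega=\{w>0\}$ and $h=-\log w$, so that $h\geq 0$
and $h=+\infty$ outside $\Omega$. For $z\in\Omega$ let
$r(z)=(w(z)/2L)^{1/\beta}\leq 1$. Then
\begin{equation}
h(\zeta)\leq h(z)+\log 2\qquad\mbox{if }|\zeta-z|\leq r(z).
\end{equation}

\st{Definition.} Let $\F$ be the family of continuous psh functions $v$ on
$\C^n$ with $v\leq h$. Put
\[
E=\sup_{v\in\F}v,\qquad \hO=\{E<\infty\}.
\]
We call $\hO$ the {\em hull} of $w$.

\medskip

The function $E$ is lower semicontinuous and $0\leq E\leq h$, so
$\Omega\subset\hO$. The hull is bounded, since $k(|z|-R)\in\F$ for all $k>0$
when $|z|\leq R$ on $\Omega$. The maximum of two members of $\F$ is in $\F$.
Hence Lindel\"of's theorem, applied to the open sets $\{E>t\}$ with $t$ rational,
gives a sequence
\begin{equation}
u_j\in\F,\qquad 0\leq u_j\uparrow E.
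\end{equation}
If $w$ is replaced by $w^s$ then $E$ is replaced by $sE$. Thus the hull of
$\delta_\Omega^\alpha$ does not depend on $\alpha$.

The next lemma is the basis of the paper. It uses the transform by which Kiselman
[14] attenuates the singularities of a psh function.

\st{Lemma 1.1.} Let $a\in\hO$, $\lambda>0$, and
\[
A=(1+\lambda/\beta)E(a)+c,\qquad\mbox{where } c=\log 2+(\lambda/\beta)\log 2L.
\]
Then $E\leq A$ on the ball $|z-a|\leq e^{-A/\lambda}$.

\pf It is enough to bound each $v\in\F$ with $v\geq 0$. Let
\[
M(z,r)=\max_{|\zeta-z|\leq r}v(\zeta),\qquad
\tilde v(z)=\inf_{0<r\leq 1}\big(M(z,r)-\lambda\log r\big).
\]
The function $M(z,|e^\tau|)=\max_{|\xi|\leq 1}v(z+e^\tau\xi)$ is continuous and
psh in $(z,\tau)$, and does not depend on ${\rm Im}\,\tau$. By Kiselman's minimum
principle [13], its sum with $-\lambda\,{\rm Re}\,\tau$ has a psh infimum over
the half-plane ${\rm Re}\,\tau<0$. So $\tilde v$ is psh. Since $M\geq 0$, only
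the values $r\geq e^{-M(z,1)/\lambda}$ compete in the infimum. Therefore the
infimum is attained and $\tilde v$ is continuous.

For $z\in\Omega$ take $r=r(z)$. By (1),
\[
\tilde v(z)\leq h(z)+\log 2+(\lambda/\beta)(h(z)+\log 2L)
=(1+\lambda/\beta)h(z)+c.
\]
Hence $(\tilde v-c)/(1+\lambda/\beta)\in\F$, and so $\tilde v(a)\leq A$. This
means that $M(a,r)+\lambda\log(1/r)\leq A$ for some $r\leq 1$. Both terms are
nonnegative, so $r\geq e^{-A/\lambda}$ and $M(a,r)\leq A$.

\st{Proposition 1.1.} The hull $\hO$ is a pseudoconvex Runge open set, $E$ is
locally bounded on it, and
\begin{equation}
e^{-E}\leq 2L\,\delta_{\hO}^{\,\beta}\qquad\mbox{on }\hO.
\end{equation}

\pf By Lemma 1.1, $\hO$ is open, $E$ is locally bounded on $\hO$, and
$\delta_{\hO}(a)\geq e^{-A/\lambda}$. Letting $\lambda\to\infty$ gives (3). The
set $\{E\leq T\}$ is compact, and it is polynomially convex because it is an
intersection of sublevel sets of continuous psh functions on $\C^n$. Every
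compact subset of $\hO$ lies in one of these sets, which gives the first
assertion.

\st{Lemma 1.2.} Let $0<t<\infty$. There are constants $C$ and $N$ such that
\[
|f(z)|^t\leq Ce^{NE(z)}\int|f|^tw\qquad\mbox{for all }f\in\R,\ z\in\hO.
\]

\pf Assume that $\int|f|^tw=1$. For $z\in\Omega$, the mean value inequality on
the ball of center $z$ and radius $r(z)$, together with (1), gives
$|f(z)|^t\leq Ce^{Nh(z)}$ with $N=1+2n/\beta$. Thus
$N^{-1}\log^+(|f|^t/C)$ belongs to $\F$, so it is at most $E$.

\st{Remark.} A compactly supported probability measure $\sigma$ is a Jensen
measure for $a$ if $v(a)\leq\int v\,d\sigma$ for all continuous psh $v$ on
$\C^n$. Since $h$ is lower semicontinuous, Edwards' duality theorem [7] says that
$E(a)$ is the infimum of $\int h\,d\sigma$ over these measures. Therefore
\begin{equation}
a\in\hO\iff\int\log w\,d\sigma>-\infty
\mbox{ for some Jensen measure $\sigma$ for $a$.}
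\end{equation}

\head{2. The Nullstellensatz}

We shall use four known results. In them $U$ is a bounded pseudoconvex domain in
$\C^n$, $\varphi$ is psh on $U$, and $|p|^2=|p_1|^2+\dots+|p_m|^2$.

\medskip

(H) (H\"ormander's estimate, in the form of [3, Appendix].) Let $\gamma$ be a
$\db$-closed $(0,1)$-form with coefficients in $L^2_{loc}(U)$, and suppose that
$i\bar\gamma\wedge\gamma\leq H\,i\partial\db\varphi$ with $H\geq 0$ continuous.
Then $\db u=\gamma$ has a solution with
$\int_U|u|^2e^{-\varphi}\leq\int_UHe^{-\varphi}$.

\medskip

(S) (Skoda [18].) If $p_1,\dots,p_m$ are bounded and holomorphic on $U$, not all
zero, then $L^2_a(U,|p|^{-2(n+2)})\subset\sum p_jL^2_a(U)$.

\medskip

(L) (\L ojasiewicz.) If $p_1,\dots,p_m$ are holomorphic near a compact set $K$
and have common zero set $V$, then $|p(z)|\geq c\min(1,\dist(z,V))^k$ on $K$, for
some $c>0$ and some positive integer $k$.

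\medskip

(OT) (Ohsawa--Takegoshi, in the form of Manivel and Demailly [5, Chapter 13].)
Let $f:U\to\C^k$ be bounded and holomorphic, let
$J=|df_1\wedge\dots\wedge df_k|$, and suppose that the manifold
$Y=\{f=0,\ J\neq 0\}$ is dense in $\{f=0\}$. A holomorphic function $g$ on $Y$
has a holomorphic extension $F$ to $U$ with
\[
\int_U|F|^2e^{-\varphi}\leq C\int_Y|g|^2J^{-2}e^{-\varphi}\,dV_Y ,
\]
provided the right side is finite. The constant depends only on $n$ and
$\sup|f|$.

\medskip

The last of these is not needed until Theorem 3.2. Fix an open ball $B$ that
contains the closure of $\hO$. The use of (H) for polynomial approximation goes
back to Taylor [19]; see [8, Section 8] for later work.

\st{Proposition 2.1.} Let $\psi$ be psh on $B$. Then the restrictions of the
functions in $L^2_a(B,e^{-\psi})$ are dense in $L^2_a(\hO,e^{-E-\psi})$.

\pf The restrictions lie in this space because $E\geq 0$. Let
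$f\in L^2_a(\hO,e^{-E-\psi})$ and $T\geq 3$. With $u_j$ as in (2), the compact
sets $\{u_j\leq 2T+1\}\cap\overline B$ decrease to $\{E\leq 2T+1\}$, which lies
in the open set $\hO$. So for large $j$ they all lie in one compact set
$K\subset\hO$. By convolution, choose smooth psh functions $v_j$ with
$u_j-1/j\leq v_j\leq u_j$ on $\overline B$. On $B$ we then have
\[
-1\leq v_j\leq E,\qquad v_j\to E,\qquad \{v_j\leq 2T\}\subset K
\mbox{ for large }j.
\]

Let $\chi:{\bf R}\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. Fix a large $j$ and write $v=v_j$. The function $f\chi(v/T)$,
extended by zero, is smooth on $B$. Put
\[
\gamma=\db\big(f\chi(v/T)\big)=T^{-1}f\chi'(v/T)\,\db v,\qquad
\varphi=v+e^{-v/T}+\psi .
\]
The function $s+e^{-s/T}$ is increasing and convex for $s\geq -1$. Hence
$\varphi$ is psh on $B$ and
\[
i\partial\db\varphi\geq T^{-2}e^{-v/T}\,i\partial v\wedge\db v .
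\]
Since $v\leq 2T$ on the support of $\gamma$, we may apply (H) with
$H=e^2|f\chi'(v/T)|^2$. As $0<e^{-v/T}\leq 2$, we obtain a solution of
$\db u=\gamma$ on $B$ with
\[
\int_B|u|^2e^{-v-\psi}\leq C\int_{\{T\leq v\leq 2T\}}|f|^2e^{-v-\psi},
\]
where $C$ depends only on $\chi$.

The function $F_j=f\chi(v/T)-u$ is holomorphic on $B$. It belongs to
$L^2_a(B,e^{-\psi})$, because $v$ is bounded on $B$ and $E$ is bounded on $K$.
Using $v_j\leq E$ we get
\[
\int_{\hO}|F_j-f|^2e^{-E-\psi}\leq 2\int_{\hO\cap\{E\geq T\}}|f|^2e^{-E-\psi}
+2C\int_{\{T\leq v_j\leq 2T\}}|f|^2e^{-v_j-\psi}.
\]
The last integrand is dominated by the integrable function
$1_K|f|^2e^{-\psi}$. By Fatou's lemma for upper limits,
\[
\limsup_{j\to\infty}\int_{\hO}|F_j-f|^2e^{-E-\psi}
\leq(2+2C)\int_{\hO\cap\{E\geq T\}}|f|^2e^{-E-\psi}.
\]
The right side tends to $0$ as $T\to\infty$, and the proposition follows.

\st{Theorem 2.1.} Let $w$ be a weight on $\C^n$, and give $\R$ the topology of
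$L^2(w)$. An ideal is dense if and only if it has no zero in $\hO$. The set
$\hO$ coincides with ${\cal C}$ and with the set of bounded point evaluations.
In particular the topological Nullstellensatz holds.

\pf By Lemma 1.2, Proposition 1.1 and Cauchy's estimates, all derivatives at a
point $a\in\hO$ are continuous functionals. So $a\in{\cal C}$, and an ideal that
vanishes at $a$ is not dense.

Now let $I=(p_1,\dots,p_m)$ have no zero in $\hO$. We may assume that
$\psi=\log|p|^2\leq 0$ on $B$. For $z\in\hO$ we have
$\dist(z,V(I))\geq\delta_{\hO}(z)$. Hence (L) and (3) give a positive integer $N$
and a constant $C$ with
\begin{equation}
-\psi\leq NE+C\qquad\mbox{on }\hO .
\end{equation}
For $s\geq 0$ let
\[
G_s=L^2_a(B,e^{-s\psi}),\qquad H_s=L^2_a(\hO,e^{-E-s\psi}).
\]
By (5) the function $e^{-E-\psi/N}$ is bounded on $\hO$. Together with
$\psi\leq 0$, this gives continuous maps
\[
G_s\longrightarrow H_{s+1/N}\longrightarrow H_s ,
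\]
the first being restriction and the second inclusion. Their composition has
dense range by Proposition 2.1. Therefore $H_{s+1/N}$ is dense in $H_s$ for
every $s\geq 0$. After $N(n+2)$ steps we find that $H_{n+2}$ is dense in $H_0$.
One more application of Proposition 2.1 shows that $G_{n+2}$ is dense in $H_0$.

By (S), each element of $G_{n+2}$ has the form $\sum p_jg_j$ with $g_j$
holomorphic on $B$. The Taylor polynomials of $g_j$ at the center of $B$ converge
uniformly on $\hO$, so $I$ is dense in $H_0$. Since $\R\subset H_0$ and
$w\leq e^{-E}$, the ideal $I$ is dense in $\R$ for the norm of $L^2(w)$.

In particular ${\cal M}_a$ is dense when $a\notin\hO$. Such a point is neither in
${\cal C}$ nor a bounded point evaluation, and the proof is complete.

\medskip

The device of gaining a small power of $|p|$ at each step is modeled on Shapiro's
proof of cyclicity in the disk [17].

From Theorem 2.1 and [9, Theorems 1.3 and 3.1] we obtain all the closed ideals.

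\st{Corollary 2.1.} The closure of an ideal in $\R$ is the intersection of those
of its primary components whose zero sets meet $\hO$. An ideal is closed if and
only if the zero set of each of its associated primes meets $\hO$. The closed
submodules of finite codimension in the completion of $\R$ are the closures of
the ideals whose zero sets are finite subsets of $\hO$.

\st{Remark.} By Lemma 1.2 and H\"older's inequality, Theorem 2.1 holds with the
same set $\hO$ in $L^t(w)$, $0<t\leq 2$. It also holds in the unweighted space
$L^t(\Omega)$, $t<2$, for every bounded open set such that
$\int_\Omega\delta_\Omega^{-\epsilon}<\infty$ for some $\epsilon>0$, with $\hO$
the hull of $\delta_\Omega$. Indeed, the norm of $L^t(\Omega)$ dominates that of
$L^t(\delta_\Omega)$, and it is dominated by that of $L^2(\delta_\Omega^\alpha)$
for $\alpha=\epsilon(2-t)/t$. This applies to all Lipschitz domains, pseudoconvex
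or not.

\head{3. The closure of the polynomials}

Let $P^2(w)$ be the closure of $\R$ in $L^2(w)$. If a sequence of polynomials
converges to $f\in P^2(w)$, then by Lemma 1.2 it converges locally uniformly on
$\hO$. The limit $\tilde f$ is holomorphic, depends only on $f$, and agrees with
$f$ almost everywhere on $\Omega$. The following is the analogue of Thomson's
theorem [20].

\st{Theorem 3.1.} Let $w$ be a weight on $\C^n$.

(a) The map $f\mapsto\tilde f$ identifies $P^2(w)$ with a space of holomorphic
functions on $\hO$ that contains $L^2_a(\hO,e^{-E})$.

(b) It maps $P^2(w)\cap L^\infty(w)$ isometrically onto the algebra
$H^\infty(\hO)$.

(c) Each component $U$ of $\hO$ meets $\Omega$, and
$P^2(w)=\bigoplus_UP^2(1_Uw)$. No summand contains a nontrivial characteristic
function.

\pf The map is injective because $\tilde f=f$ on $\Omega$. By Proposition 2.1
with $\psi=0$, the polynomials are dense in $L^2_a(\hO,e^{-E})$. Convergence in
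this space implies convergence in $L^2(w)$ and locally uniform convergence on
$\hO$. This proves (a), and shows that every function in $H^\infty(\hO)$ is of
the form $\tilde f$.

Let $f\in P^2(w)\cap L^\infty(w)$. For a polynomial $g$ we have $fg\in P^2(w)$
and $\widetilde{fg}=\tilde f\tilde g$. By continuity the same is true for all
$g\in P^2(w)$. Hence for $a\in\hO$ and all $k$,
\[
|\tilde f(a)|^k\leq C_a\|f^k\|_{L^2(w)}\leq C'_a\|f\|_\infty^k .
\]
It follows that $|\tilde f|\leq\|f\|_\infty$ on $\hO$, which proves (b).

By (b), the characteristic functions in $P^2(w)$ correspond to the idempotents of
$H^\infty(\hO)$, that is, to the unions of components of $\hO$. The function
$1_U$ has norm one, so $U$ meets $\Omega$. Finally $1_UP^2(w)=P^2(1_Uw)$, and (c)
follows.

\bigskip

We can now decide when the polynomials are dense in a weighted Bergman space.
For planar domains, criteria of the form (ii) below are due to Brennan [4].

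\st{Theorem 3.2.} Let $\Omega\subset\C^n$ be a bounded pseudoconvex open set,
let $\delta=\delta_\Omega$, and let $\alpha>0$. The following are equivalent.

(i) The polynomials are dense in $L^2_a(\Omega,\delta^\alpha)$.

(ii) No point of $\partial\Omega$ is a bounded point evaluation for
$P^2(\delta^\alpha)$.

(iii) The hull of $\delta$ is $\Omega$.

(iv) $\int\log\delta\,d\sigma=-\infty$ for every Jensen measure $\sigma$ of every
point of $\partial\Omega$.

\noindent In particular (i) does not depend on $\alpha$.

\pf After a dilation we may assume that $\delta\leq 1$. By Theorem 2.1 and (4),
both (ii) and (iv) say that $\hO\cap\partial\Omega=\emptyset$. In that case
$\Omega$ is open and closed in $\hO$, so $\Omega=\hO$ by Theorem 3.1(c). Thus
(ii), (iii) and (iv) are equivalent.

Assume (iii), and let $E$ be the envelope that belongs to the weight $\delta$.
The envelope that belongs to $\delta^\alpha$ is $\alpha E$, and (3) with
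$L=\beta=1$ gives $e^{-\alpha E}\leq 2^\alpha\delta^\alpha$. So (i) follows from
Theorem 3.1(a).

Assume (i), and suppose that $b\in\hO\cap\partial\Omega$. By Lemma 1.2 and
Proposition 1.1 there is a constant $C$ with $|f(a)|\leq C\|f\|$ for all
$f\in L^2_a(\Omega,\delta^\alpha)$ and all $a\in\Omega$ near $b$. But
$-\alpha\log\delta$ is psh on $\Omega$. Apply (OT) to the map $z\mapsto z-a$ on
the component containing $a$, and extend the result by zero. This gives $f$ with
$f(a)=1$ and $\|f\|^2\leq C'\delta(a)^\alpha$, where $C'$ does not depend on $a$.
Letting $a\to b$ we reach a contradiction.

\head{4. The case without a weight}

The proof of Theorem 2.1 uses the decay of $w$ at the boundary, so it does not
apply to $w=1_\Omega$. We give two substitutes. The first requires no regularity
of the boundary.

\st{Theorem 4.1.} Let $\rho$ be psh on $\C^n$, and suppose that $D=\{\rho<0\}$
is bounded and nonempty. In the topology of $L^2(D)$, an ideal of $\R$ is dense
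if and only if it has no zero in $D$.

\pf The condition is clearly necessary. If it is not sufficient, choose $P$
maximal among the ideals that have no zero in $D$ and are not dense. Then $P$ is
prime. For if $ab\in P$ with $a,b\notin P$, then $P+(a)$ and $P+(b)$ are dense,
and so is their product by [9, Lemma 1.2]; but this product lies in $P$. The
closure of $P$ in $\R$ is an ideal which is not dense, so $P$ is closed.

Let $k\geq 1$ be the codimension of $V=V(P)$, and let $f_1,\dots,f_k$ be generic
linear combinations of generators of $P$. By Bertini's theorem their
differentials are independent on a dense subset of their common zero set. Some
$k\times k$ minor $q$ of their Jacobian matrix does not vanish identically on
$V$. Thus $q\notin P$, and $|q|\leq J$ in the notation of (OT).

Let $B$ be a ball containing $\overline D$, and let $Y\subset B$ be as in (OT).
The set $Y\cap V$ is a union of components of $Y$ and is dense in $V\cap B$. Let
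$g=q$ on $Y\cap V$ and $g=0$ on the rest of $Y$. Since $\rho\geq 0$ on $V$ and
$V\cap B$ has finite volume, (OT) with $\varphi=m\rho$ gives holomorphic
functions $F_m$ on $B$ such that
\[
F_m=q\mbox{ on }V\cap B,\qquad\int_B|F_m|^2e^{-m\rho}\leq C ,
\]
with $C$ independent of $m$. The $F_m$ are bounded in $L^2(D)$ and tend to $0$ in
$L^2(\{\rho<-\epsilon\})$ for every $\epsilon>0$. Hence $F_m\to 0$ weakly in
$L^2(D)$.

The prime ideal $P$ generates the analytic ideal sheaf of $V$. By Cartan's
Theorem B, $q-F_m$ is a combination of generators of $P$ with coefficients
holomorphic on $B$. So $q-F_m$ lies in the closure of $P$ in $L^2(D)$. This
closure is weakly closed, and therefore contains $q$. Since $P$ is closed in
$\R$ and $q\notin P$, we have a contradiction.

\bigskip

Recall that $\Omega$ is balanced if $t\Omega\subset\Omega$ for all complex $t$
with $|t|\leq 1$. The next result contains the theorem of [10] on the domains
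$|z_1|^p+|z_2|^q<1$, and covers all bounded complete Reinhardt domains in all
dimensions.

\st{Corollary 4.1.} For every bounded balanced domain $\Omega\subset\C^n$, the
ring $\R$ with the topology of $L^2_a(\Omega)$ satisfies the topological
Nullstellensatz.

\pf The spaces of homogeneous polynomials of degree $m$ are mutually orthogonal
in $L^2(\Omega)$. Let $K_m(z)$ be their reproducing kernels on the diagonal. The
sum $\sum K_m$ is locally bounded on $\Omega$. By homogeneity the psh functions
$(2m)^{-1}\log K_m$ are locally uniformly bounded above on $\C^n$. Let $\rho$ be
the upper semicontinuous regularization of their upper limit. Then $\rho$ is psh,
$\rho(tz)=\rho(z)+\log|t|$, and $\rho\leq 0$ on $\Omega$. Hence
$\Omega\subset D=\{\rho<0\}$. The set $D$ is bounded, because
$K_m(z)\geq|z_j|^{2m}/\|z_j^m\|^2$ for each $j$.

By Hartogs' lemma $\sum K_m$ converges locally uniformly on $D$, so
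$D\subset{\cal C}$. An ideal with no zero in $D$ is dense for the norm of
$L^2(D)$ by Theorem 4.1, and hence for that of $L^2(\Omega)$.

\bigskip

On a general pseudoconvex domain the polynomials need not be dense, and the
natural question concerns the submodule of $L^2_a(\Omega)$ generated by an ideal.
For the rest of this section let $\Omega$ be a bounded pseudoconvex domain that
carries a continuous psh function $\rho$ with
\begin{equation}
0<-\rho\leq C\delta_\Omega^{\,\eta}\qquad\mbox{for some }\eta>0 .
\end{equation}
By a theorem of Harrington [11], every bounded pseudoconvex domain with Lipschitz
boundary has this property. The following lemma comes from the method of
Berndtsson and Charpentier [1]. We include the proof.

\st{Lemma 4.1.} For every psh function $\varphi$ on $\Omega$, the space
$L^2_a(\Omega,|\rho|^{-1/2}e^{-\varphi})$ is dense in
$L^2_a(\Omega,e^{-\varphi})$.

\pf Let $g\in L^2(\Omega,e^{-\varphi})$ have compact support, and let $F$ be its
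orthogonal projection on $L^2_a(\Omega,e^{-\varphi})$. Such functions $F$ are
dense. For $\epsilon>0$, the function $\theta=-\frac12\log(\epsilon-\rho)$ is
bounded and psh, and
$i\partial\theta\wedge\db\theta\leq\frac12\,i\partial\db\theta$.

We work in $L^2(\Omega,e^{-\varphi-\theta})$. There $(F-g)e^\theta$ is orthogonal
to the holomorphic functions, so $Fe^\theta$ and $ge^\theta$ have the same
holomorphic projection $G$. The function $Fe^\theta-G$ is the solution of least
norm of $\db u=Fe^\theta\,\db\theta$. By (H), applied to $\varphi+\theta$ with
$H=\frac12|F|^2e^{2\theta}$, we have
$\|Fe^\theta-G\|^2\leq\frac12\|Fe^\theta\|^2$. Hence
$\frac12\|Fe^\theta\|^2\leq\|G\|^2\leq\|ge^\theta\|^2$, that is,
\[
\int_\Omega|F|^2(\epsilon-\rho)^{-1/2}e^{-\varphi}
\leq 2\int_\Omega|g|^2(\epsilon-\rho)^{-1/2}e^{-\varphi}.
\]
The right side stays bounded as $\epsilon\to 0$, which proves the lemma.

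\st{Theorem 4.2.} Let $\Omega$ satisfy (6). Let $p_1,\dots,p_m$ be holomorphic
near $\overline\Omega$, with common zero set $V$, and let $M$ be the closure of
$\sum p_jL^2_a(\Omega)$. There is an integer $\ell\geq 1$ such that
$f^\ell L^2_a(\Omega)\subset M$ for every $f\in H^\infty(\Omega)$ that vanishes
on $V\cap\Omega$. In particular $M=L^2_a(\Omega)$ if and only if
$V\cap\Omega=\emptyset$.

\pf We may assume that $|\rho|\leq 1$ and that some $p_j$ is not identically zero
on $\Omega$. We have
\[
|f(z)|\leq C\min(1,\dist(z,V))/\delta_\Omega(z).
\]
This follows from Cauchy's estimates when $\dist(z,V)<\delta_\Omega(z)/2$, and
from the boundedness of $f$ otherwise. So by (L) the function $g=f^k$ satisfies
$|g|\leq C|p|\,\delta_\Omega^{-k}$, where $k$ does not depend on $f$. For
$0\leq t\leq 1$ define psh functions
\[
\varphi_t=(n+2)\big((1-t)\log(|p|^2+|g|^2)+t\log|p|^2\big).
\]
By (6) there is a positive integer $N$ such that
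$0\leq\varphi_0-\varphi_1\leq C+N\log(1/|\rho|)$ outside $V$. Hence for
$t'=t+1/(2N)\leq 1$,
\[
e^{-\varphi_t}\leq e^{-\varphi_{t'}}\leq C|\rho|^{-1/2}e^{-\varphi_t}.
\]
By Lemma 4.1, $L^2_a(\Omega,e^{-\varphi_{t'}})$ is dense in
$L^2_a(\Omega,e^{-\varphi_t})$. After $2N$ steps we find that
$L^2_a(\Omega,e^{-\varphi_1})$ is dense in $L^2_a(\Omega,e^{-\varphi_0})$.

The first of these spaces lies in $M$ by (S). The second embeds continuously in
$L^2_a(\Omega)$, so it lies in $M$ too. It contains $g^{n+2}L^2_a(\Omega)$, and
we may take $\ell=k(n+2)$. For the last assertion take $f=1$; the converse is
clear.

\medskip

If in addition the polynomials are dense in $L^2_a(\Omega)$, the theorem says
that $\R$ satisfies the topological Nullstellensatz with ${\cal C}=\Omega$.

\head{5. Examples}

1. Let $\Omega$ be the interior of any polynomially convex compact set
$K\subset\C^n$, assumed nonempty, and let $w$ be a multiple of
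$\delta_\Omega^\alpha$. If $f$ is a polynomial with $|f|\leq 1$ on $K$, then
$k\log^+|f|\in\F$ for all $k>0$. So $\hO\subset K$, and $\hO=\Omega$ because
$\hO$ is open. However irregular the boundary may be, the polynomials are dense
in $L^2_a(\Omega,\delta_\Omega^\alpha)$, and an ideal is closed exactly when the
zero sets of its associated primes meet $\Omega$.

\medskip

2. The hull can be larger than the union of the polynomial hulls of the compact
subsets of $\Omega$. Take the classical crescent
$\Omega=\{|z|<1\}\setminus\{|z-1/2|\leq 1/2\}$, which is simply connected. On the
circle $|z-1/4|=3/4$ the function $\delta_\Omega$ is comparable to $|z-1|^2$, so
its logarithm is integrable. By (4), the hull of $\delta_\Omega$ is the whole
unit disk ${\bf D}$.

\medskip

3. Theorems 2.1 and 3.1 fail for bounded measurable densities. Let $K\subset\C$
be a compact set with positive area, empty interior and connected complement, and
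let $w$ be the characteristic function of $K\times{\bf D}$. The ideal $(z_2)$ is
orthogonal to $1$, so it is not dense, and $P^2(w)\neq L^2(w)$. By Lavrentiev's
theorem on $K\cup\{a\}$, for each $a\in\C$ there are polynomials in $z_1$ that
equal $1$ at $a$ and have arbitrarily small norm. Thus there are no bounded point
evaluations at all.

\medskip

4. In Theorem 4.2, condition (6) cannot be replaced by the existence of a bounded
psh exhaustion function. Let $S(\zeta)=\exp(-(1+\zeta)/(1-\zeta))$, and let
$\Omega$ be the image of ${\bf D}^2$ under the biholomorphism
$\Phi(\zeta,t)=(\zeta,(2+t)S(\zeta))$. The function $z_2$ has no zero in
$\Omega$. The unitary map $f\mapsto S\cdot(f\circ\Phi)$ from $L^2_a(\Omega)$ onto
$L^2_a({\bf D}^2)$ takes $z_2L^2_a(\Omega)$ onto $SL^2_a({\bf D}^2)$. This
subspace is not dense, because $S$ is not cyclic in $L^2_a({\bf D})$
[12, Chapter 7].

\medskip

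The domain in the last example does not give a counterexample to the statement
about polynomials, which are not dense in its Bergman space. We have not decided
whether $\R$ satisfies the topological Nullstellensatz in the unweighted space
$L^2(\Omega)$ of every bounded open set. Theorem 2.1 proves it for every positive
power of the boundary distance, and Section 4 proves it for the power zero only
under the hypotheses stated there.

\vspace{8mm}

{\bf Bibliography:}

\medskip

[1] Berndtsson, B., Charpentier, Ph., {\em A Sobolev mapping property of the
Bergman kernel}, Math. Z., 235(2000), 1--10.

[2] Biswas, S., Putinar, M., {\em Approximation in the mean on rational curves},
arXiv:2112.08504.

[3] B\l ocki, Z., {\em The Bergman metric and the pluricomplex Green function},
Trans. Amer. Math. Soc., 357(2005), 2613--2625.

[4] Brennan, J. E., {\em Approximation in the mean by polynomials on
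non-Carath\'eodory domains}, Ark. Mat., 15(1977), 117--168.

[5] Demailly, J.-P., {\em Analytic methods in algebraic geometry}, International
Press, 2012.

[6] Douglas, R., Paulsen, V., Sah, C., Yan, K., {\em Algebraic reduction and
rigidity for Hilbert modules}, Amer. J. Math., 117(1995).

[7] Edwards, D. A., {\em Choquet boundary theory for certain spaces of lower
semicontinuous functions}, in Function Algebras, Scott, Foresman, 1966, 300--309.

[8] Forn\ae ss, J. E., Forstneri\v c, F., Wold, E. F., {\em Holomorphic
approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan},
arXiv:1802.03924.

[9] Gelca, R., {\em Rings with topologies induced by spaces of functions},
Houston J. Math., 21(1995), 395--405; arXiv:funct-an/9604006.

[10] Gelca, R., {\em Topological Hilbert Nullstellensatz for Bergman spaces},
arXiv:funct-an/9605006.

[11] Harrington, P. S., {\em The order of plurisubharmonicity on pseudoconvex
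domains with Lipschitz boundaries}, Math. Res. Lett., 15(2008), 485--490.

[12] Hedenmalm, H., Korenblum, B., Zhu, K., {\em Theory of Bergman spaces},
Springer, 2000.

[13] Kiselman, C. O., {\em The partial Legendre transformation for
plurisubharmonic functions}, Invent. Math., 49(1978), 137--148.

[14] Kiselman, C. O., {\em Attenuating the singularities of plurisubharmonic
functions}, Ann. Polon. Math., 60(1994), 173--197.

[15] Mironov, M., Sampat, J., {\em Jointly cyclic polynomials and maximal
domains}, arXiv:2407.15997.

[16] Putinar, M., Salinas, N., {\em Analytic transversality and Nullstellensatz
in Bergman space}, Contemporary Math., Vol. 137, 1992.

[17] Shapiro, H. S., {\em Weakly invertible elements in certain function spaces,
and generators in $\ell_1$}, Michigan Math. J., 11(1964), 161--165.

[18] Skoda, H., {\em Application des techniques $L^2$ \`a la th\'eorie des
id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole
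Norm. Sup., 5(1972), 545--579.

[19] Taylor, B. A., {\em On weighted polynomial approximation of entire
functions}, Pacific J. Math., 36(1971), 523--539.

[20] Thomson, J. E., {\em Approximation in the mean by polynomials}, Ann. of
Math., 133(1991), 477--507.

[21] {\em Approximation in the mean and bounded point evaluations on reduced
Stein curves}, arXiv:2612.10102.

\end{document}
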